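\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\newtheorem{Corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{An exact Freiman lemma for sums of two dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda\neq 0,\pm1$ be a real number, and let $F_\lambda(n,d)$ be the least size of $A+\lambda\cdot A$ for an $n$-element set $A\subseteq\R^d$ lying in no affine hyperplane. We prove that
\[ F_\lambda(n,d)=F_\lambda(n-d+1,1)+(d-1)(2n-d+1) \]
as soon as $n-d$ exceeds a constant depending on $\lambda$ alone. In particular, if $q,s$ are co-prime integers with $|qs|>1$, then every such set, of any size and dimension, satisfies
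\[ |q\cdot A+s\cdot A|\geq(|q|+|s|+2d-2)|A|-(d-1)(|q|+|s|+d-1)-O_{q,s}(1). \]
For each size and dimension this is sharp up to the last term. When $\lambda$ is a prime power or is transcendental, we prove the exact formula for all $n>d$.
\end{abstract}

\maketitle

\section{Introduction}

For finite sets $A,B\subseteq\R^d$ and a real number $\lambda$, write
\[ A+B=\{a+b \mid a\in A,\ b\in B\} \quad\text{and}\quad \lambda\cdot A=\{\lambda a\mid a\in A\}. \]
By the \emph{dimension} of a set we mean that of its affine hull. For integers $n>d\geq1$, put
\[ F_\lambda(n,d)=\min\{|A+\lambda\cdot A| \mid A\subseteq\R^d,\ |A|=n,\ \dim A=d\}, \]
and let $F_\lambda(n)=F_\lambda(n,1)$. Our first result expresses the minimum in every dimension in terms of the minimum on the line.

\begin{theorem}\label{main}
For each $\lambda\in\R\setminus\{0,1,-1\}$ there is a constant $m_0\geq 2$, depending only on $\lambda$, such that
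\begin{equation}\label{exact}
F_\lambda(n,d)=F_\lambda(n-d+1)+(d-1)(2n-d+1)
\end{equation}
for all natural numbers $n,d$ with $n-d+1\geq m_0$.
\end{theorem}

The upper bound in \eqref{exact} holds for all $n>d$, by the following standard example. Set $m=n-d+1$, so that
\[ (d-1)(2n-d+1)=n^2-m^2. \]
Let $e_1,\dots,e_d$ be the standard basis, place a set attaining $F_\lambda(m)$ on the line $\R e_1$, and adjoin $e_2,\dots,e_d$. The new points take part in $n^2-m^2$ ordered pairs, and so they create at most that many sums.

For rational $\lambda$ we obtain a bound which applies to all sets and whose error term does not depend on the dimension.

\begin{Corollary}\label{rational}
Let $q,s$ be co-prime integers with $|qs|>1$. There is a constant $C$, depending only on $q$ and $s$, such that for every $d\geq 1$ and every finite $d$-dimensional set $A\subseteq\R^d$,
\[ |q\cdot A+s\cdot A|\geq(|q|+|s|+2d-2)|A|-(d-1)(|q|+|s|+d-1)-C. \]
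\end{Corollary}

Using an arithmetic progression in the example above shows that this is within $C$ of the truth for every $d$ and every value of $|A|$.

The closest earlier results are as follows. Balog and Shakan \cite{BS15} conjectured that $d$-dimensional sets $A\subseteq\Z^d$ satisfy
\[ |A+q\cdot A|\geq(|q|+2d-1)|A|-O_{q,d}(1) \]
for integers $|q|>1$, and proved this for $d\leq3$. Mudgal \cite[Theorem 1.1]{Mu} showed that for co-prime $q,s$ with $qs>1$,
\[ |q\cdot A+s\cdot A|\geq(|q|+|s|+2d-2)|A|-O_{q,s,d}(|A|^{1-\delta}), \]
where $\delta=\delta(q,s,d)>0$. Huicochea \cite{Hu} proved the Balog--Shakan conjecture, with an additive constant depending on $q$ and $d$. Corollary \ref{rational} contains these bounds and determines the dependence on $d$.

Theorem \ref{main} also covers irrational dilates. If $\lambda$ is algebraic, with primitive minimal polynomial $a\prod_i(x-\lambda_i)\in\Z[x]$, let
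\[ H(\lambda)=|a|\prod_i(1+|\lambda_i|). \]
Conlon and Lim \cite{CLalg}, confirming a conjecture of Krachun and Petrov \cite{KP}, showed that $F_\lambda(n)=(H(\lambda)+o(1))n$. Theorem \ref{main} therefore gives, for each fixed $d$,
\[ F_\lambda(n,d)=(H(\lambda)+2d-2+o(1))n. \]

We expect that the constant $m_0$ is not needed.

\begin{Conjecture}\label{conj}
Formula \eqref{exact} holds for all $\lambda\in\R\setminus\{0,1,-1\}$ and all $n>d\geq1$.
\end{Conjecture}

We do not prove this in full. For a given $\lambda$, Theorem \ref{main} leaves finitely many values of $n-d$ undecided. Our second result settles these for two classes of dilates.

\begin{theorem}\label{all}
Suppose that $\lambda$ is a prime power $p^k$ with $k\geq1$, or a transcendental real number. Then \eqref{exact} holds for all $n>d\geq1$.
\end{theorem}

For instance, Cilleruelo, Silva and Vinuesa \cite{CSV} showed that $F_3(m)\geq4m-4$. Hence every finite $d$-dimensional set satisfies
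\[ |A+3\cdot A|\geq(2d+2)|A|-(d+1)^2. \]
The transcendental case also restricts the possible exceptions among algebraic dilates.

\begin{Corollary}\label{finite}
Fix $m\geq2$. For all but finitely many real $\lambda$, formula \eqref{exact} holds for all $n,d$ with $n-d+1=m$.
\end{Corollary}

For algebraic $\lambda$, Theorem \ref{main} will follow from a structure theorem. A \emph{direction} of $A$ is a line $\R v$ with $0\neq v\in A-A$. We call the direction \emph{simple} if
\[ \R v\cap(A-A)=\{0,v,-v\}. \]
Not every set has a simple direction, as the vertices of a regular pentagon show.

\begin{theorem}\label{str}
Let $\lambda\neq0,\pm1$ be a real algebraic number. There is a constant $n_0$, depending only on $\lambda$, with the following property. If $d\geq2$ and $A\subseteq\R^d$ is a finite $d$-dimensional set with $|A|\geq n_0$ and
\[ |A+\lambda\cdot A|\leq\Big(H(\lambda)+2d-2+\frac1{20}\Big)|A|, \]
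then $A$ has a simple direction.
\end{theorem}

A simple direction lets us replace $A$ by a set with one point fewer, one dimension fewer and at least $2|A|-1$ fewer sums. This is exactly the amount that \eqref{exact} requires.

The excluded values $\lambda=\pm1$ behave differently. Freiman's lemma \cite{Fr} gives $F_1(n,d)=(d+1)n-d(d+1)/2$. For $\lambda=-1$ and $d\geq2$, the optimal leading coefficient is $2d-2+1/(d-1)$, see Conlon and Lim \cite{CLdiff}. On the line, the leading term for rational $\lambda$ is due to Bukh \cite{Bu}, and the bounded error term to Balog and Shakan \cite{BS14} and Shakan \cite{Sh}. For transcendental $\lambda$ one has $F_\lambda(n)=n\exp(\Theta(\sqrt{\log n}))$, see \cite{CLtr}.

The paper is arranged as follows. In \S2 we collect the results that we quote and fix notation for projections. Theorem \ref{str} is proved in \S3. In \S4 we deduce Theorem \ref{main} for algebraic $\lambda$, together with Corollary \ref{rational}. In \S5 we prove Theorem \ref{all}, which includes the transcendental case of Theorem \ref{main}, and Corollary \ref{finite}.

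\section{Preliminaries}

From now on $\lambda$ is a real number other than $0,\pm1$. The size of $A+\lambda\cdot A$ does not change if we apply an invertible affine map to $A$, or if we replace $\lambda$ by $1/\lambda$. Also $H(\lambda)=H(1/\lambda)$.

We use three known results.

\begin{lemma}[Conlon--Lim, Krachun--Petrov]\label{limit}
If $\lambda$ is algebraic, then $F_\lambda(m)/m\to H(\lambda)$ as $m\to\infty$.
\end{lemma}

The lower bound is \cite[Theorem 1.2]{CLalg}. We recall the matching construction (see \cite{CLalg,KP}), since we need it for every large $m$. Let $\mathcal O$ be the ring of integers of $\Q(\lambda)$, and let $k$ be the degree of this field. The ideal $\mathfrak D=\{x\in\mathcal O\mid \lambda x\in\mathcal O\}$ has index $|a|$, with $a$ as in the definition of $H(\lambda)$. Let $B_t$ consist of those $x\in\mathfrak D$ with $|\iota(x)|\leq t$ for all complex embeddings $\iota$. Then $|B_t|\sim ct^k$ for some $c>0$. Every $x\in B_t+\lambda\cdot B_t$ lies in $\mathcal O$ and satisfies $|\iota(x)|\leq(1+|\iota(\lambda)|)t$ for all $\iota$, and the number of such $x$ is asymptotic to $cH(\lambda)t^k$. Now take an $m$-element subset of a set $B_t$ of size $(1+o(1))m$.

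The next lemma is \cite[Theorem 1.1]{Sh}, in the form recorded for real sets in \cite[Lemma 2.4]{Mu}.

\begin{lemma}\label{shakan}
For co-prime integers $q,s$ with $|qs|>1$ there is a constant $C_{q,s}$ such that $F_{s/q}(m)\geq(|q|+|s|)m-C_{q,s}$ for all $m\geq2$.
\end{lemma}

We also need the following part of Mudgal's structure theorem \cite[Theorem 1.5]{Mu}, which rests on Freiman's theorem.

\begin{lemma}\label{line}
For each $c>0$ there are $c',\eta>0$ such that, if $A\subseteq\R^d$ is finite and $|A+\lambda\cdot A|\leq c|A|$, then some line contains at least $c'|A|^{\eta}$ points of $A$.
\end{lemma}

For a linear subspace $V\subseteq\R^d$, let $\pi_V$ be the quotient map onto $\R^d/V$, which we identify with $\R^{d-\dim V}$. For a one-dimensional subspace $l$ and a finite set $A$, put
\[ j_l(A)=|A|-|\pi_l(A)|. \]
Equivalently, $j_l(A)$ is the number of pairs of points of $A$ that are consecutive on a line parallel to $l$. When $|A|\geq2$, let $j(A)$ be the least value of $j_l(A)$ over all directions $l$ of $A$. If $B=\pi_l(A)$, then
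\begin{equation}\label{proj}
|A+\lambda\cdot A|=|B+\lambda\cdot B|+j_l(A+\lambda\cdot A).
\end{equation}

Call a finite set $A$ \emph{rich} if it has no simple direction. This means that for all distinct $a,b\in A$ there are $a',b'\in A$ with
\begin{equation}\label{rich}
a'-b'=\mu(a-b)\quad\text{for some }\mu\in\R\setminus\{0,1,-1\}.
\end{equation}
Relation \eqref{rich} is preserved by linear maps, so every projection $\pi_V(A)$ of a rich set is rich.

\section{The structure theorem}

To prove Theorem \ref{str} we must show that rich sets have many sums. We shall project repeatedly along a direction that identifies as few points as possible. The first lemma bounds the number of points lost in one step.

\begin{lemma}\label{lift}
Let $A\subseteq\R^d$ be a finite $d$-dimensional set, and let $V$ be a proper subspace of $\R^d$. Then
\[ (d-\dim V)\,j(A)\leq|\pi_V(A)|-1. \]
\end{lemma}

\begin{proof}
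We first show that
\begin{equation}\label{mono}
j(A)\leq j(\pi_V(A)).
\end{equation}
By iteration it is enough to treat $V=\R w$ with $w\neq0$. Write $X=\pi_V(A)$, and choose $u\in\R^d$ so that $\R\pi_V(u)$ is a direction of $X$ attaining $j(X)$. Let
\[ \theta=\max\{t/r \mid r>0,\ ru+tw\in A-A\}. \]
Then $l=\R(u+\theta w)$ is a direction of $A$.

Let $a,b\in A$ be consecutive on a line parallel to $l$, with $b-a$ a positive multiple of $u+\theta w$. Suppose that $c\in A$ and that $\pi_V(c)$ lies strictly between $\pi_V(a)$ and $\pi_V(b)$. Then $c-a=r_1u+t_1w$ and $b-c=r_2u+t_2w$, where $r_i>0$ and $t_i\leq\theta r_i$. Since $t_1+t_2=\theta(r_1+r_2)$, both inequalities are equalities. This puts $c$ strictly between $a$ and $b$, which is impossible. So $\pi_V(a)$ and $\pi_V(b)$ are consecutive in $X$.

By the maximality of $\theta$, the point $a$ is the lowest point of $A\cap(a+V)$ in the direction of $w$, and $b$ is the highest point of $A\cap(b+V)$. Hence $(a,b)$ is determined by $(\pi_V(a),\pi_V(b))$. This gives $j_l(A)\leq j(X)$ and proves \eqref{mono}.

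Now let $V$ be any proper subspace. Starting from $\pi_V(A)$, project $d-\dim V$ times, each time along a direction of the current set. By \eqref{mono}, each step loses at least $j(A)$ points, and one point remains at the end.
\end{proof}

Next we show that the size of a rich set grows faster than linearly in its dimension. The statement is in the spirit of Sylvester--Gallai type dimension bounds such as those of \cite{BDWY}, but we give a direct proof.

\begin{lemma}\label{sg}
Let $A\subseteq\R^d$ be a rich $d$-dimensional set, where $d\geq1$, and let $\tau=\lceil2|A|/d\rceil$. Then
\[ d\leq16\tau^2(16\tau^2+2)^2. \]
\end{lemma}

\begin{proof}
For a subspace $W$, let $Y_W$ be the set of one-dimensional subspaces of $\R^d/W$ spanned by non-zero points of $\pi_W(A)$. Choose $W$ to minimise $|Y_W|+\tau\dim W$, and write $X=\pi_W(A)$ and $Y=Y_W$. Comparison with the zero subspace gives $\tau\dim W\leq|A|$, so $\dim W\leq d/2$. As $X$ spans $\R^d/W$, we get $|Y|\geq d/2$. Put $k=16\tau^2+2$, and suppose for a contradiction that
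\begin{equation}\label{bigY}
|Y|>8\tau^2k^2.
\end{equation}

For a subspace $U$ of $\R^d/W$, define
\[ T(U)=\{y\in Y\mid y\subseteq U+y'\text{ for some }y'\in Y\setminus\{y\}\}. \]
This set increases with $U$, and it contains every $y\in Y$ that lies in $U$. Modulo $U$, each member of $T(U)$ either vanishes or is identified with another member of $T(U)$. So factoring out $U$ lowers the number of lines by at least $|T(U)|/2$. The choice of $W$ therefore gives
\begin{equation}\label{Tsmall}
|T(U)|\leq2\tau\dim U.
\end{equation}

Call three distinct lines of $Y$ \emph{linked} if each belongs to $T(U)$, where $U$ is the sum of the other two. We claim that any two distinct lines $y_1,y_2\in Y$ belong to a linked triple. This is clear if the plane $\Pi=y_1+y_2$ contains a third line of $Y$, so assume that it does not. Let $a$ be a longest vector in $X\cap y_1$, and let $b$ be a shortest non-zero vector in $X\cap y_2$. As $X$ is rich, there are $a',b'\in X$ and $\mu$ satisfying \eqref{rich}.

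If one of $a',b'$ lies in $\Pi$, then both do, and so both lie in $y_1\cup y_2$. Then $(a',b')$ is $(\mu a,\mu b)$ or $(-\mu b,-\mu a)$. The choice of $a$ forces $|\mu|\leq1$ and the choice of $b$ forces $|\mu|\geq1$, a contradiction. Thus $a',b'\notin\Pi$. Since $a'-b'$ is a non-zero vector in $\Pi$, the lines $y_1,y_2,\R a',\R b'$ are distinct. The relation $\mu a-\mu b-a'+b'=0$ shows that each of them lies in the sum of the other three. So $y_1,y_2,\R a'$ are linked, as claimed.

We now choose $y_1,\dots,y_k\in Y$ in turn, writing $U_i=y_1+\dots+y_i$. Take any $y_1$. Given $y_1,\dots,y_i$ with $i<k$, the set
\[ \bigcup_{h\leq i}\ \bigcup_{t\in T(U_i)}T(y_h+t) \]
contains $y_1,\dots,y_i$, and by \eqref{Tsmall} it has at most $i\cdot2\tau i\cdot4\tau$ elements. By \eqref{bigY} we can choose $y_{i+1}$ outside it.

For each $h\leq i$, take $t_h$ so that $y_h,y_{i+1},t_h$ are linked. Then $t_h\in T(U_{i+1})$. Also $t_h\notin T(U_i)$, because $y_{i+1}\in T(y_h+t_h)$. Finally, $t_h=t$ implies $y_h\in T(t+y_{i+1})$, so any given line $t$ occurs for at most $4\tau$ indices $h$. Hence
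\[ |T(U_{i+1})|\geq|T(U_i)|+\frac{i}{4\tau}. \]
Summing over $i$ and using \eqref{Tsmall}, we get $k(k-1)/(8\tau)\leq2\tau k$. This contradicts the choice of $k$.
\end{proof}

The next two lemmas bound the last term of \eqref{proj} from below. In the first, what matters is that the coefficient of $|A|$ is larger than $2$.

\begin{lemma}\label{loss}
Suppose that $|\lambda|>1$, and let $l$ be a direction of a finite set $A$ which is not simple. Then
\[ j_l(A+\lambda\cdot A)\geq\frac{21}{10}|A|-3j_l(A). \]
\end{lemma}

\begin{proof}
Write $n=|A|$, $j=j_l(A)$ and $S=A+\lambda\cdot A$. In this proof, a line always means a line parallel to $l$. By hypothesis $A$ contains two pairs $\{\alpha\pm v\}$ and $\{\beta\pm\mu v\}$, where $\R v=l$ and $\mu>1$. Each $x\in A$ gives four pairs of points of $S$,
\[ \{\alpha+\lambda x\pm v\},\quad \{\beta+\lambda x\pm\mu v\},\quad \{x+\lambda\alpha\pm\lambda v\},\quad \{x+\lambda\beta\pm\lambda\mu v\}, \]
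which we say have types $1,2,3,4$ respectively. Each type occurs on exactly $n-j$ lines. The lengths of the four types are proportional to $1,\mu,|\lambda|,|\lambda|\mu$, so only types $2$ and $3$ can have the same length.

Give types $1$ and $4$ weight $3/4$, and give types $2$ and $3$ weight $1/2$. The weight of a line is the sum of the weights of the types that occur on it, so the total weight is $\frac52(n-j)$. Call a line \emph{bad} if it contains exactly three points of $S$ and all four types occur on it. A line with two points of $S$ has weight at most $1$. A line on which at most three types occur has weight at most $2$, and no line has weight above $5/2$. So a line with $r\geq1$ points of $S$ has weight at most $r-1$ unless it is bad, in which case the excess is $1/2$. If there are $N$ bad lines, it follows that
\begin{equation}\label{weights}
j_l(S)\geq\frac52(n-j)-\frac N2.
\end{equation}
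We shall prove that
\begin{equation}\label{bad}
5N\leq4n+2j.
\end{equation}
Inserting this in \eqref{weights} gives $j_l(S)\geq\frac{21}{10}n-\frac{27}{10}j$, which is enough.

We may assume that $N>0$. For each bad line $z$ and each type $i$, choose $x_i(z)\in A$ giving a pair of type $i$ on $z$. Each map $z\mapsto x_i(z)$ is injective, so its image $X_i$ has $N$ elements.

Types $1$, $2$ and $4$ have increasing lengths, so they account for all three pairs among the three points on $z$. Type $4$ is the outer pair, and the pair of type $3$ must equal that of type $2$. Hence $\mu=|\lambda|$ and $\lambda^2=1+|\lambda|$. The midpoints of the pairs of types $1$ and $2$ differ by $\pm(1+|\lambda|)v=\pm\lambda^2v$, and those of types $3$ and $4$ differ by $\pm v$. Writing $f(x)=\lambda x+\beta-\lambda\alpha$, we obtain
\begin{align}
x_3(z)&=f(x_2(z)),\label{r1}\\
\lambda(x_1(z)-x_2(z))&=\beta-\alpha\pm\lambda^2v,\label{r2}\\
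x_3(z)-x_4(z)&=\lambda(\beta-\alpha)\pm v.\label{r3}
\end{align}
In particular $f(X_2)\subseteq A$, by \eqref{r1}.

Write $f^2=f\circ f$, and test each bad line $z$ against the following conditions, in order:
\[ x_1(z)\in X_2,\qquad f(x_1(z))\in X_2,\qquad f(x_2(z))\in X_2,\qquad f^2(x_2(z))\in X_4. \]
At each stage the point being tested depends injectively on $z$, and it lies in $A$ if the earlier conditions hold. So at most $n-N$ lines fail at each stage, and at least $5N-4n$ lines pass all four tests.

For such a line $z$ we have $f^2(x_1(z))\in A$, and $f^2(x_2(z))=x_4(z')$ for some bad line $z'$. By \eqref{r2} and \eqref{r3},
\[ f^2(x_1(z))-x_3(z')=\lambda^2(x_1(z)-x_2(z))-(x_3(z')-x_4(z'))=(\pm\lambda^3\pm1)v. \]
This is non-zero for every choice of signs. Thus $f^2(x_1(z))$ shares its line with another point of $A$. At most $2j$ points of $A$ have this property, and \eqref{bad} follows.
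\end{proof}

\begin{lemma}\label{largej}
Let $l$ be a direction of a finite set $A\subseteq\R^d$, and let $k$ be an integer with $1\leq k\leq j_l(A)$. Then there is a subspace $V$ with $\dim V\leq k-1$ and
\[ j_l(A+\lambda\cdot A)\geq k|\pi_V(A)|. \]
\end{lemma}

\begin{proof}
Orient $l$. For a finite set $S$, let $S^+$ be obtained by deleting the first point of $S$ on each line parallel to $l$. Then $|S^+|=j_l(S)$, and $A^++\lambda\cdot A\subseteq(A+\lambda\cdot A)^+$. Take $P\subseteq A^+$ with $|P|=k$, and let $V$ be the span of $P-P$. Points $x\in A$ in different cosets of $V$ give disjoint sets $P+\lambda x$, which proves the bound.
\end{proof}

We combine these lemmas separately for large and for bounded dimensions.

\begin{Proposition}\label{high}
There is an absolute constant $d_0$ such that, if $|\lambda|>1$ and $A\subseteq\R^d$ is rich and $d$-dimensional, then
\[ |A+\lambda\cdot A|\geq\frac{41}{20}(d-d_0)|A|. \]
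\end{Proposition}

\begin{proof}
By Lemma \ref{sg}, there is an integer $d_0\geq600$ such that every rich set of dimension $d>d_0$ has at least $45000d$ points. We induct on $d$, the claim being trivial for $d\leq d_0$. Let $d>d_0$, and let $l$ be a direction attaining $j=j(A)$. Write $n=|A|$ and $L=j_l(A+\lambda\cdot A)$.

We first check that $L\geq150jd$. If $j\leq300$, then Lemma \ref{largej} with $k=1$ gives $L\geq n\geq45000d\geq150jd$. If $j>300$, then Lemma \ref{largej} with $k=300$, followed by Lemma \ref{lift}, gives $L\geq300j(d-299)\geq150jd$.

Together with Lemma \ref{loss}, this yields
\[ L-3(d-1)j=(L+3j)-3dj\geq\frac{49}{50}(L+3j)\geq\frac{49}{50}\cdot\frac{21}{10}n\geq\frac{41}{20}n. \]
The set $\pi_l(A)$ is rich, has dimension $d-1$ and has $n-j$ points. By \eqref{proj} and the induction hypothesis,
\begin{align*}
|A+\lambda\cdot A|&\geq\frac{41}{20}(d-1-d_0)(n-j)+L\\
&\geq\frac{41}{20}(d-1-d_0)n+L-3(d-1)j\ \geq\ \frac{41}{20}(d-d_0)n.\qedhere
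\end{align*}
\end{proof}

\begin{Proposition}\label{low}
Fix $d\geq1$ and an algebraic $\lambda$ with $|\lambda|>1$. As $|A|\to\infty$, rich $d$-dimensional sets $A\subseteq\R^d$ satisfy
\[ |A+\lambda\cdot A|\geq\Big(H(\lambda)+\frac{21}{10}(d-1)-o(1)\Big)|A|. \]
\end{Proposition}

\begin{proof}
We induct on $d$. The case $d=1$ follows from Lemma \ref{limit}. Let $d\geq2$ and $n=|A|$. We may assume that $|A+\lambda\cdot A|\leq(H(\lambda)+3d)n$.

By Lemma \ref{line}, there is a set $P\subseteq A$ of at least $c'n^\eta$ points in a coset of some one-dimensional subspace $V$. As $|A+\lambda\cdot A|\geq|P+\lambda\cdot A|\geq|P||\pi_V(A)|$, we have $|\pi_V(A)|=o(n)$. Lemma \ref{lift} then gives $j(A)=o(n)$.

Let $l$ attain $j(A)$. The set $\pi_l(A)$ is rich, has dimension $d-1$ and has $n-o(n)$ points. By Lemma \ref{loss}, we have $j_l(A+\lambda\cdot A)\geq\frac{21}{10}n-o(n)$. The result now follows from \eqref{proj} and the induction hypothesis.
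\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
We may assume that $|\lambda|>1$. Choose $d_1=d_1(\lambda)$ so that $\frac{41}{20}(d-d_0)>H(\lambda)+2d$ for all $d\geq d_1$. By Proposition \ref{high}, no rich set of dimension $d\geq d_1$ satisfies the assumed inequality. For each of the finitely many $d$ with $2\leq d<d_1$ we have $\frac{21}{10}(d-1)\geq2d-2+\frac1{10}$. So, by Proposition \ref{low}, no sufficiently large rich set of such a dimension satisfies it either.
\end{proof}

\section{Proof of Theorem \ref{main}}

Projecting along a simple direction may identify many pairs of points. The next lemma restores all but one of the lost points, by attaching a translated copy of them to the projection.

\begin{lemma}\label{glue}
Let $d\geq2$, and let $A\subseteq\R^d$ be a $d$-dimensional set of $n$ points with a simple direction. Then there is a $(d-1)$-dimensional set $A'\subseteq\R^{d-1}$ of $n-1$ points such that
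\[ |A+\lambda\cdot A|\geq|A'+\lambda\cdot A'|+2n-1. \]
\end{lemma}

\begin{proof}
Let $l=\R v$, where $l\cap(A-A)=\{0,\pm v\}$. Every non-empty fibre of $\pi_l$ in $A$ is a single point or a pair with difference $\pm v$. Let $B=\pi_l(A)$, and let $P\subseteq B$ be the non-empty set of points with two preimages. Then $|B|+|P|=n$.

Consider the fibre of $A+\lambda\cdot A$ over a point $z\in B+\lambda\cdot B$. If $z\in P+\lambda\cdot B$, the fibre has two points differing by $v$. If $z\in B+\lambda\cdot P$, it has two points differing by $\lambda v$. If both hold, it has at least three points, since $\lambda\neq\pm1$. If $z\in P+\lambda\cdot P$, it contains a translate of the four-element set $\{0,v,\lambda v,(1+\lambda)v\}$. Summing over $z$, we find that
\begin{equation}\label{four}
|A+\lambda\cdot A|\geq|B+\lambda\cdot B|+|P+\lambda\cdot B|+|B+\lambda\cdot P|+|P+\lambda\cdot P|.
\end{equation}

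The right-hand side of \eqref{four} is unchanged if $B$ and $P$ are translated independently. Translate them so that $0$ is the lexicographically largest point of $B$ and the lexicographically smallest point of $P$. Then $B\cap P=\{0\}$, so $A'=B\cup P$ has $n-1$ points. It has dimension $d-1$ because $B$ does.

For $Z\in\{B,P\}$, both $B+\lambda\cdot Z$ and $P+\lambda\cdot Z$ contain $\lambda\cdot Z$. Hence
\[ |A'+\lambda\cdot Z|\leq|B+\lambda\cdot Z|+|P+\lambda\cdot Z|-|Z|. \]
Also, both $A'+\lambda\cdot B$ and $A'+\lambda\cdot P$ contain $A'$. Using \eqref{four}, we conclude that
\[ |A'+\lambda\cdot A'|\leq|A+\lambda\cdot A|-|B|-|P|-|A'|=|A+\lambda\cdot A|-(2n-1).\qedhere \]
\end{proof}

It is convenient to write
\[ D(A)=|A|^2-|A+\lambda\cdot A|\quad\text{and}\quad m(A)=|A|-\dim A+1. \]
The upper bound in \eqref{exact} was shown in \S1. The lower bound is the assertion that
\begin{equation}\label{goal}
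D(A)\leq m^2-F_\lambda(m),\quad\text{where } m=m(A).
\end{equation}
For one-dimensional sets, \eqref{goal} holds by definition.

\begin{lemma}\label{reduce}
For every finite set $A$ of positive dimension there is a set $A^*$ with
\[ m(A^*)=m(A),\qquad D(A^*)\geq D(A)\qquad\text{and}\qquad |A^*|\leq2m(A), \]
such that $A^*$ is either one-dimensional, or rich and of dimension at least two.
\end{lemma}

\begin{proof}
In Lemma \ref{glue} we have $m(A')=m(A)$ and $D(A')\geq D(A)$. Apply that lemma for as long as possible, and let $A^*$ be the final set. It remains to bound $|A^*|$. If $\dim A^*=1$, then $|A^*|=m(A)$. Otherwise $A^*$ is rich. Any direction $l$ with $j_l(A^*)=1$ would be simple, so $j(A^*)\geq2$. Lemma \ref{lift} with $V=\{0\}$ gives $\dim A^*<|A^*|/2$, and so $m(A^*)>|A^*|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for algebraic $\lambda$]
Let $n_0$ be as in Theorem \ref{str}. By Lemma \ref{limit}, we can choose $m_0\geq\max(n_0,2)$ so that $F_\lambda(m)\leq(H(\lambda)+\frac1{20})m$ for all $m\geq m_0$.

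Suppose that $m=m(A)\geq m_0$. By Lemma \ref{reduce}, it suffices to prove \eqref{goal} when $A$ is rich and has dimension $d\geq2$. Since $n=|A|\geq m\geq n_0$, Theorem \ref{str} gives
\[ |A+\lambda\cdot A|>\Big(H(\lambda)+\frac1{20}\Big)n+2(d-1)n\geq F_\lambda(m)+n^2-m^2, \]
and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
Put $\lambda=s/q$, $h=|q|+|s|$, $n=|A|$ and $m=n-d+1$. The required inequality can be written as
\[ |A+\lambda\cdot A|\geq n^2-m^2+hm-C. \]
If $m\geq m_0$, it holds with $C=C_{q,s}$ by Theorem \ref{main} and Lemma \ref{shakan}. If $m<m_0$, then Lemma \ref{reduce} gives $D(A)\leq|A^*|^2\leq4m^2$, so it holds with $C=3m_0^2+hm_0$.
\end{proof}

\section{Proof of Theorem \ref{all}}

Here we create a simple direction by compressing. The usual compression replaces each fibre of a set by an interval (see, for example, \cite{CLdiff,CLtr}), and it does not respect dilation. We replace each fibre by a set of orders of vanishing instead. Passing from a space of functions to its set of valuations is a standard device, see Kaveh and Khovanskii \cite{KK}.

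Let $R=\Z[\lambda]$. We set up the two cases of Theorem \ref{all} in parallel.

If $\lambda$ is a power of a prime $p$, let $\varpi=p$, and give $R=\Z$ its usual order $\preceq$. Let $\mathcal P=\mathbb F_p[[y]]$, give the monomial $y^g$ weight $g$, and define $\chi(g)=(1+y)^g$ for $g\in R$. Let $\Phi$ be the substitution $y\mapsto y^p$.

If $\lambda$ is transcendental, let $\varpi=\lambda$, and order $R$ by declaring $g\succ0$ when the leading coefficient of $g$, as a polynomial in $\lambda$, is positive. Let $\mathcal P=\bigcup_r\Q[[y_0,\dots,y_r]]$, give the monomial $\prod y_i^{g_i}$ weight $\sum g_i\lambda^i$, and define $\chi(\sum g_i\lambda^i)=\prod(1+y_i)^{g_i}$. Let $\Phi$ be the substitution $y_i\mapsto y_{i+1}$.

In both cases $\lambda$ is a power of $\varpi$, and $R$ is an ordered ring with no element strictly between $0$ and $1$. Distinct monomials have distinct weights, and the monomials in finitely many variables are well-ordered by weight. So for $0\neq f\in\mathcal P$ we may define $\nu(f)$ as the least weight of a monomial occurring in $f$. We have
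\begin{equation}\label{val}
\begin{gathered}
\nu(ff')=\nu(f)+\nu(f'),\qquad \nu(\Phi f)=\varpi\nu(f),\qquad \nu(\chi(g))=0,\\
\chi(g+g')=\chi(g)\chi(g'),\qquad \Phi\chi(g)=\chi(\varpi g).
\end{gathered}
\end{equation}
In the first case, the last identity comes from $(1+y)^p=1+y^p$.

For a finite non-empty set $S\subseteq R$, let $U_S$ be the span of $\chi(S)$ over the coefficient field, and define
\[ \sigma(S)=\{\nu(f)\mid 0\neq f\in U_S\}\subseteq R. \]

\begin{lemma}\label{sigma}
Let $S,T\subseteq R$ be finite and non-empty, and let $g\in R$.
\begin{enumerate}
\item We have $|\sigma(S)|=|S|$, and $0$ is the least element of $\sigma(S)$.
\item If $S\subseteq T$, then $\sigma(S)\subseteq\sigma(T)$.
\item We have $\sigma(S+g)=\sigma(S)$ and $\sigma(\varpi\cdot S)=\varpi\cdot\sigma(S)$.
\item We have $\sigma(S)+\lambda\cdot\sigma(T)\subseteq\sigma(S+\lambda\cdot T)$.
\item If $S-S\not\subseteq\varpi R$, then $1\in\sigma(S)$.
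\end{enumerate}
\end{lemma}

\begin{proof}
The series $\chi(g)$ are distinct Laurent monomials in $1+y$, or in the $1+y_i$, so $\dim U_S=|S|$. Series with distinct values of $\nu$ are linearly independent, which gives $|\sigma(S)|\leq|S|$. Conversely, an element of $U_S$ is zero if its coefficients at all weights in $\sigma(S)$ vanish, which gives $|S|\leq|\sigma(S)|$. As weights are non-negative and $\nu(\chi(g))=0$, we obtain (1).

Part (2) is clear. Part (3) follows from \eqref{val}, because $U_{S+g}=\chi(g)U_S$ and $U_{\varpi\cdot S}=\Phi U_S$. The product of an element of $U_S$ and an element of $U_T$ lies in $U_{S+T}$, so $\sigma(S)+\sigma(T)\subseteq\sigma(S+T)$. Combined with (3), this gives (4).

For (5), we may translate $S$ so that it contains $0$ and some $g\notin\varpi R$. Then $\chi(g)-1\in U_S$ has no constant term, and its coefficient of $y$, or of $y_0$, is non-zero. Thus $\nu(\chi(g)-1)=1$.
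\end{proof}

Let $A\subseteq R^d$ be finite. An \emph{$i$-fibre} of $A$ is the set of $i$-th coordinates of those points of $A$ whose other coordinates take prescribed values. Let $C_iA$ be obtained by replacing every non-empty $i$-fibre $S$ with $\sigma(S)$. Parts (2) and (4) of Lemma \ref{sigma} show that $C_iA+\lambda\cdot C_iA\subseteq C_i(A+\lambda\cdot A)$. By part (1), therefore,
\begin{equation}\label{comp}
|C_iA|=|A|\quad\text{and}\quad|C_iA+\lambda\cdot C_iA|\leq|A+\lambda\cdot A|.
\end{equation}

Say that $A$ is \emph{anchored} if it contains $0$ and a non-zero multiple of each of $e_1,\dots,e_d$. Anchored sets are $d$-dimensional. If $A$ is anchored, then so is $C_iA$. Indeed, by part (1), every point of $A$ with $i$-th coordinate $0$ lies in $C_iA$, and the $i$-fibre through the origin keeps at least two elements.

\begin{proof}[Proof of Theorem \ref{all}]
By induction on $d$, it is enough to show that for $n>d\geq2$,
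\begin{equation}\label{step}
F_\lambda(n,d)\geq F_\lambda(n-1,d-1)+2n-1.
\end{equation}
Let $A$ attain $F_\lambda(n,d)$. After an affine change of coordinates, $A$ contains $0,e_1,\dots,e_d$.

We first move $A$ into $R^d$, as in \cite[Lemma 2.1]{CLalg}. Let $\Omega\subseteq\R$ be the set of all coordinates of points of $A$. Since the field $\Q(\lambda)$ is infinite, there is a $\Q(\lambda)$-linear map from the $\Q(\lambda)$-span of $\Omega$ to $\Q(\lambda)$ which is injective on $\Omega$. After scaling, it maps $\Omega$ into $R$. Applying it to each coordinate preserves $|A|$ and does not increase $|A+\lambda\cdot A|$. So we may assume that $A$ is an anchored subset of $R^d$.

Put $A_1=C_1A$ and $A_2=C_2A_1$. The set $A_2$ is anchored. By \eqref{comp} and Lemma \ref{glue}, inequality \eqref{step} will follow once we show that $A_2$ has a simple direction.

Write points as $(x_1,x_2,u)$ with $u\in R^{d-2}$. By Lemma \ref{sigma}(1), the set $A_1$ is closed under the map $(x_1,x_2,u)\mapsto(0,x_2,u)$. In other words, its $2$-fibre over $(x_1,u)$ is contained in its $2$-fibre over $(0,u)$. By Lemma \ref{sigma}(2), the set $A_2$ is closed under the same map.

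Let $r$ be the largest integer such that $S-S\subseteq\varpi^rR$ for every $2$-fibre $S$ of $A_1$. It exists because some $2$-fibre has two elements. By parts (3) and (5) of Lemma \ref{sigma}, all second coordinates in $A_2$ lie in $\varpi^rR$, and $\varpi^r$ is one of them. Hence $A_2$ contains a point $(0,\varpi^r,u')$.

All first coordinates in $A_2$ are non-negative in the order $\preceq$. Let $M$ be the largest of them. Then $M\succ0$, since $A_2$ is anchored. Every non-empty $2$-fibre of $A_2$ contains $0$, so $A_2$ contains a point $(M,0,u)$. Thus
\[ v=(M,-\varpi^r,u-u')\in A_2-A_2. \]
Suppose that $\mu v\in A_2-A_2$ for a real number $\mu$. The second coordinate shows that $\mu\in R$. The first coordinate shows that $-M\preceq\mu M\preceq M$, so $-1\preceq\mu\preceq1$. Therefore $\mu\in\{0,\pm1\}$, and the direction $\R v$ is simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
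Let $\lambda\neq0,\pm1$ be arbitrary. If \eqref{exact} fails for some $n,d$ with $n-d+1=m$, then by Lemma \ref{reduce} it fails for such a pair with $n\leq2m$. There are finitely many of these pairs. In view of Theorem \ref{all}, it suffices to show that for fixed $n>d\geq 1$, the function $\lambda\mapsto F_\lambda(n,d)$ is constant outside a finite set of algebraic numbers.

Given a partition of $\{1,\dots,n\}^2$, let $E$ be the space of vectors $x\in\R^n$ for which $x_i+\lambda x_j$ depends only on the class of $(i,j)$. It contains the constant vectors. We claim that $F_\lambda(n,d)\leq t$ if and only if, for some partition into at most $t$ classes, we have $\dim E\geq d+1$ and $E$ lies in none of the hyperplanes $x_i=x_j$ with $i\neq j$.

Given a $d$-dimensional set $\{a_1,\dots,a_n\}$, partition the pairs $(i,j)$ according to the value of $a_i+\lambda a_j$. The $d$ coordinate functions and the constant function $1$ give independent vectors of $E$, and they separate the indices. Conversely, if $E$ has the stated properties, choose a vector of $E$ with distinct entries and extend it to $d$ vectors of $E$ that are independent modulo the constants. These serve as the coordinates of a $d$-dimensional set of $n$ points with at most $t$ sums. This proves the claim.

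The conditions in the claim are determined by the ranks of finitely many matrices whose entries are integer polynomials in $\lambda$. Each of these ranks is constant outside a finite set of algebraic numbers, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS14} A. Balog and G. Shakan, \emph{On the sum of dilations of a set}, Acta Arith. \textbf{164} (2014), 153--162.

\bibitem{BS15} A. Balog and G. Shakan, \emph{Sum of dilates in vector spaces}, North-West. Eur. J. Math. \textbf{1} (2015); arXiv:1410.8614.

\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson and A. Yehudayoff, \emph{Fractional Sylvester--Gallai theorems}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 19213--19219.

\bibitem{Bu} B. Bukh, \emph{Sums of dilates}, Combin. Probab. Comput. \textbf{17} (2008), 627--639.

\bibitem{CSV} J. Cilleruelo, M. Silva and C. Vinuesa, \emph{A sumset problem}, J. Comb. Number Theory \textbf{2} (2010), 79--89.

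\bibitem{CLdiff} D. Conlon and J. Lim, \emph{Difference sets in $\R^d$}, arXiv:2110.09053.

\bibitem{CLtr} D. Conlon and J. Lim, \emph{Sums of transcendental dilates}, Bull. Lond. Math. Soc. \textbf{55} (2023), 2400--2406.

\bibitem{CLalg} D. Conlon and J. Lim, \emph{Sums of algebraic dilates}, arXiv:2508.18586.

\bibitem{Fr} G. A. Freiman, \emph{Foundations of a structural theory of set addition}, Amer. Math. Soc., Providence, RI, 1973.

\bibitem{Hu} M. Huicochea, \emph{On the sum of dilates in $\R^d$}, North-West. Eur. J. Math. \textbf{7} (2021), 7--26.

\bibitem{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem{KP} D. Krachun and F. Petrov, \emph{On the size of $A+\lambda A$ for algebraic $\lambda$}, Mosc. J. Comb. Number Theory \textbf{12} (2023), 117--126.

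\bibitem{Mu} A. Mudgal, \emph{Sums of linear transformations in higher dimensions}, arXiv:1902.07665.

\bibitem{Sh} G. Shakan, \emph{Sum of many dilates}, Combin. Probab. Comput. \textbf{25} (2016), 460--469.

\end{thebibliography}

\end{document}
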